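# Row-Wise Inference Is Equivalent to Estimation in Signal-Plus-Noise Matrix Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference on one row of a low-rank signal is usually carried out by plugging in estimates of the other rows. This is known to be valid and efficient when those estimates are consistent. We study the regime in which each row carries bounded information, so that consistency fails in general. It contains bounded-degree random dot product graphs and spiked matrices at constant signal-to-noise ratio.

We prove that any estimator can be recalibrated so that the plug-in regression model becomes correct in total variation, uniformly over the signal. Conversely, every procedure for a fixed number of rows is asymptotically a procedure in such a regression model, and the underlying estimator can be extracted from it with polynomially many calls. Consequently, an estimator is sufficient for all row-wise decision problems if and only if it is optimal for squared error. This holds both with and without a polynomial-time constraint, and it uses no complexity conjecture. We also obtain one slightly superpolynomial reduction that reproduces every polynomial-time procedure at every signal, and we determine the shortest confidence interval for a coordinate of a spike.

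*Keywords:* complete class theorem, computational sufficiency, generalized Bayesian inference, random dot product graph, spiked Wigner model

## 1 Introduction

### 1.1 Background

Consider a symmetric matrix with independent entries and expectation $\rho_nXX^\top$, where $X$ has few columns. To make inference on one row of $X$, it is natural to regress the corresponding row of the data on an estimate of $X$. Xie and Wu (2022) developed this idea into a theory of estimating equations and generalized posteriors built on the spectral embedding. They proved that suitable credible sets have the correct coverage, and they found the best weights within their family of equations. Their theory assumes $n\rho_n\gg(\log n)^{4\xi}$ for some $\xi>1$, which makes the embedding uniformly consistent.

Two questions remain. The first is how to proceed when the other rows cannot be estimated consistently. This is the relevant case for sparse networks, including those analyzed by Xie and Wu, whose reported average degrees are below ten. The oracle bound that treats the other rows as known is then out of reach. What can be achieved depends on the structure of $X$ and on the available computing time.

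The second question is whether plugging in is the right approach at all. A test might exploit the rest of the matrix without estimating it. It might even do so efficiently in a regime where estimation is computationally hard.

### 1.2 Overview

We answer both questions when the information per row is bounded. An *assistant* is any algorithm that partitions the other rows into a few cells, for instance by rounding an estimate of $X$. Our results are as follows.

(a) Every assistant yields a *calibrated embedding*. After shuffling within cells, the rows of interest follow a regression model with this embedding as known design (Theorem 4.1). A likelihood-free version allows an arbitrary unknown variance profile (Theorem 4.2).

(b) These regression models form a complete class. From black-box access to any procedure, we construct in polynomial time an assistant whose regression model reproduces that procedure at every signal (Theorem 4.3).

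(c) An assistant reproduces all procedures if and only if it minimizes squared error. The same holds within the class of polynomial-time algorithms (Theorem 4.4). Thus row-wise inference and estimation have exactly the same statistical and computational limits.

(d) A single assistant, running in barely superpolynomial time, reproduces every polynomial-time procedure uniformly over the signal (Corollary 4.5).

(e) In the spiked Wigner model with an i.i.d. spike, the optimal half-width of a confidence interval is $z_{1-\alpha/2}/\sqrt{\lambda q^*}$, where $q^*$ is the replica-symmetric overlap. It is attained by an interval that remains valid for every spike (Theorem 4.6).

### 1.3 Related work

Row-wise expansions and limit theorems for spectral embeddings were proved by Athreya et al. (2016), Cape et al. (2019) and Abbe et al. (2020). Refinements attaining the oracle covariance appear in Xie and Xu (2023), Xie (2024) and Huang and Gu (2026). These results require the information per row to diverge.

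At constant signal-to-noise ratio, Lelarge and Miolane (2019) determined the Bayes estimation error. Montanari and Venkataramanan (2021) derived intervals from approximate message passing (AMP), with coverage averaged over coordinates, for Gaussian noise above the spectral threshold. Bao et al. (2026) estimate spike strengths under an unknown variance profile. AMP is known to be optimal among first-order methods (Celentano et al., 2020) and among constant-degree polynomials (Montanari and Wein, 2022). Nagda and Wein (2026) give black-box reductions between forms of detection. To our knowledge, no earlier result characterizes all row-wise procedures, or all polynomial-time ones, in this regime.

Several ingredients have precedents.

- Janssen (2000) showed that the power of a test is flat outside a finite-dimensional space of alternatives. Lemma A.6 is an algorithmic relative of this fact. It uses influence matrices in the manner of De et al. (2019) and Diakonikolas et al. (2023).
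- That one calibrated predictor can serve many losses is the theme of multicalibration and omniprediction (Hébert-Johnson et al., 2018; Gopalan et al., 2022).
- We borrow regression calibration (Carroll et al., 2006), block sums (Amini et al., 2013), entrywise hold-out (Li et al., 2020) and universal search (Levin, 1973).
- Lemma A.2 is in the spirit of sample amplification (Axelrod et al., 2020). Lemma A.5 is a weak-signal bound for the permutation mixtures studied by Han and Niles-Weed (2024).

### 1.4 Organization

Section 2 describes the model and Section 3 the construction. Section 4 states the results, and Section 5 discusses their limits. All proofs are in the Supplementary Material.

**Notations.** We write $\mathrm{TV}$ for total variation and $h^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Recall that $\mathrm{TV}\le h$ and that $h^2$ is convex and subadditive over products. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, and $\mathbb O(d)$ is the orthogonal group. Constants $c,C>0$ depend only on the fixed parameters of the model.

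## 2 Signal-Plus-Noise Matrix Models

Fix $d,k\ge1$ and a compact set $\mathcal X$ that spans $\mathbb R^d$. Put $r=\max_{x\in\mathcal X}\|x\|$. The data matrix is symmetric with $n+k$ rows. Its entries above the diagonal are independent, and its diagonal is unobserved. Each row has a latent position in $\mathcal X$. The entry joining positions $x$ and $x'$ has law $P_{x^\top x'}$, where the *channel* $(P_t)$ may depend on $n$.

We single out $k$ target rows, whose positions form $\Theta\in\mathbb R^{k\times d}$. The remaining positions form $X\in\mathbb R^{n\times d}$. The corresponding blocks of data are
$$B_{jl}\sim P_{x_j^\top x_l}\quad(1\le j<l\le n),\qquad Y_{ij}\sim P_{\theta_i^\top x_j}\quad(i\le k,\ j\le n).$$
The case $k=1$ covers confidence sets and classification for a vertex. The case $k=2$ covers inference on an entry of the signal and tests of whether two vertices share a community.

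**Assumption 1.** The channel is defined on a fixed interval $T=[t_-,t_+]$. Write $P_\pm=P_{t_\pm}$, and let $\bar P_t$ be the mixture that interpolates linearly between $P_-$ and $P_+$.

(i) $t_-\le x^\top x'<t_+$ for all $x,x'\in\mathcal X$.

(ii) $c\le n\,h^2(P_-,P_+)\le C$.

(iii) $\gamma_n:=n\sup_{t\in T}h^2(P_t,\bar P_t)\to0$.

Item (ii) says that a row carries bounded information, and item (iii) says that the channel is affine to first order. The entries joining two target rows are then within $O(n^{-1/2})$ of $P_-$ in total variation, so we discard them. There is no eigengap or threshold condition on $X$.

**Example 1 (Random graphs).** If $P_t=\mathrm{Bernoulli}(p_n+\rho_nt)$, then $\gamma_n=0$. Taking $p_n=t_-=0$ and $n\rho_n\asymp1$ gives random dot product graphs of bounded degree. Taking $np_n\to\infty$, $p_n\le1/2$ and $n\rho_n^2\asymp p_n$ gives denser graphs at the Kesten–Stigum scale.

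**Example 2 (Additive noise and matrix completion).** Each entry is observed with probability $p_n$. It then equals $\rho_nt$ plus noise whose density $\varphi$ is fixed and has finite Fisher information. Assumption 1 holds if $\rho_n\to0$ and $np_n\rho_n^2\asymp1$; see Lemma A.1.

## 3 Calibrated Plug-In Framework

### 3.1 Calibrated embedding

Fix integers $m=m_n\to\infty$ with $m\le n^{1/4}$ and $m\gamma_n\to0$. An **assistant** $\pi$ is a randomized algorithm that maps $B$ to a partition of $\{1,\dots,n\}$ into at most $K=o(m^{1/4})$ cells. We also write $\pi$ for its output, and $\Pi$ for the orthogonal projection that averages over cells. The common refinement of two partitions is $\pi\vee\pi'$.

Let $\psi$ be a function such that, for $y\sim P_t$ and all $t\in T$,
$$|\mathbb E\psi(y)-t|\le Cm^{-1/2},\qquad \mathbb E\psi(y)^2\le Cn.\tag{3.1}$$
Such a function exists by Lemma A.1. In Example 1 one can take $\psi(y)=(y-p_n)/\rho_n$. The **calibrated embedding** $\hat Z$ is computed in three steps.

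1. Hold out each pair $j<l$ independently with probability $\epsilon=m/n$. Form $B^\circ$ by replacing the held-out entries with independent draws from $P_-$. Let $H$ be the symmetric matrix equal to $\psi(B_{jl})/\epsilon$ on held-out pairs and zero elsewhere.
2. Run the assistant on $B^\circ$. Clip the entries of $\Pi H\Pi$ to $T$, and call the result $\hat M$.
3. Take the spectral embedding of $\hat M$, that is, an $n\times d$ factor of its best positive semidefinite approximation of rank at most $d$. Project each row onto the ball of radius $r$ to obtain $\hat Z$.

The rows $\hat z_j$ are constant on cells. They estimate the cell averages $\Pi X$, which can be learned even when $X$ cannot. Let $\mathcal G$ be the σ-field generated by $X$, $B$ and the random choices in these steps.

### 3.2 Plug-in experiment and sufficiency

For a $k\times n$ matrix $\mathbf t$, let $\mathbb P[\mathbf t]=\bigotimes_{i,j}P_{t_{ij}}$, with entries clipped to $T$ if necessary. The **plug-in experiment** is the parametric regression model
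$$\tilde Y\sim\mathbb P[\vartheta\hat Z^\top],\qquad\vartheta\in\mathbb R^{k\times d},$$
with known design $\hat Z$. Let $Y^*$ be obtained from $Y$ by permuting each row independently and uniformly within each cell.

A **procedure** is a map $\delta(B,Y,U)$ into a set of $L$ actions, where $U$ is an independent seed and $L$ does not depend on $n$. Tests and classifiers are procedures. So are estimators and interval endpoints after clipping and rounding to any fixed precision.

Let $\nu$ be any law for $X$. Point masses are allowed, so fixed signals are included. With $\pi$ run on $B$, define
$$\Delta_\nu(\pi,\delta)=\sup_{\Theta\in\mathcal X^k}\mathrm{TV}\Big\{\mathcal L\big(X,B,\pi,U,\delta(B,Y,U)\big),\ \mathcal L\big(X,B,\pi,U,\delta(B,Y^*,U)\big)\Big\}.$$
When $\Delta_\nu$ is small, shuffling barely changes the risk of $\delta$ under any bounded loss, even one that depends on $X$ and $B$.

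The squared errors of an estimator $\tilde X=\tilde X(B)$, possibly randomized, and of an assistant are
$$R_\nu(\tilde X)=\frac1n\mathbb E\min_{W\in\mathbb O(d)}\|\tilde X-XW\|^2,\qquad R_\nu(\pi)=\frac1n\mathbb E\|X-\Pi X\|^2.$$
Rounding turns an estimator into an assistant, and calibration turns an assistant into an estimator. Neither step increases the error asymptotically (Lemma A.7).

Throughout, $\mathcal C$ is either the class of all algorithms or the class of polynomial-time algorithms. In the latter case, real arithmetic, eigendecomposition, sampling from $P_\pm$ and evaluation of $\psi$ and $dP_+/d(P_++P_-)$ are primitives. The integer $m$ and the numerical parameters of the channel are given.

## 4 Main Results

### 4.1 Validity of the plug-in experiment

**Theorem 4.1.** Suppose Assumption 1 holds and let $\pi$ be any assistant. The following hold uniformly over $X\in\mathcal X^n$.

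(a) $\mathrm{TV}\{\mathcal L(B),\mathcal L(B^\circ)\}\to0$.

(b) There is a $\mathcal G$-measurable $W\in\mathbb O(d)$, not depending on $\Theta$, such that $\mathbb E\|\hat Z-\Pi XW\|^2\le CnKm^{-1/4}$ and
$$\sup_{\Theta\in\mathcal X^k}\mathbb E\,\mathrm{TV}\big\{\mathcal L(Y^*\mid\mathcal G),\ \mathbb P[\Theta W\hat Z^\top]\big\}\le C(Km^{-1/4})^{1/2}.$$

By (a), the hold-out does not affect the performance of any assistant, however unstable. By (b), any method that is valid for regression with a known design gives asymptotically valid inference on $\Theta W$. A poor assistant costs precision but not coverage.

**Example 1 (continued).** In a bounded-degree graph, step 1 deletes the held-out edges. The numbers of neighbors of a target vertex in the cells behave as independent binomial responses with a linear link. Inverting exact tests in this model gives a confidence set of asymptotic level $1-\alpha$, uniformly over all latent positions.

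The next result dispenses with the channel. Let $k=1$ and let $w:\mathbb R\to[c,C]$ be a weight function. Put $a_j=w(\vartheta^\top\hat z_j)\hat z_j$ and
$$g(\vartheta)=\sum_j(Y_j-\rho_n\vartheta^\top\hat z_j)a_j,\qquad \ell(\vartheta)=-\tfrac12\,g(\vartheta)^\top\Big(\sum_jY_j^2a_ja_j^\top\Big)^{-1}g(\vartheta).$$

**Theorem 4.2 (Likelihood-free inference).** In place of Assumption 1, suppose only the following. The entries are independent, with means $\rho_nx^\top x'$, variances in $[c\rho_n,C\rho_n]$, and fourth moments uniformly $o(n\rho_n^2)$. Compute $\hat Z$ with $m=\lfloor n^{1/4}\rfloor$, $\psi(y)=y/\rho_n$, $T=[-r^2,r^2]$, and zeros as replacements in step 1. Assume $c\le n\rho_n=o(m^{1/4}/K)$.

Then there is a $\mathcal G$-measurable $W\in\mathbb O(d)$ such that, for each $\kappa>0$ and $E=\{\hat Z^\top\hat Z\succeq\kappa nI_d\}$,
$$\Pr\big(\{-2\ell(W^\top\theta)\le\chi^2_{d,1-\alpha}\}\cap E\big)-(1-\alpha)\Pr(E)\to0,$$
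uniformly over $X$ and $\theta\in\mathcal X$.

For $w\equiv1$, this set is the highest-density credible region of the flat-prior generalized posterior proportional to $e^{\ell}$. Thus moment-based credible sets of the kind proposed by Xie and Wu remain calibrated down to constant $n\rho_n$, provided their embedding is replaced by $\hat Z$.

### 4.2 Completeness of plug-in procedures

**Theorem 4.3 (Extraction).** Suppose Assumption 1 holds. For every procedure $\delta$ and every $\eta\in(0,1)$ there is an assistant $\pi_\delta$ with the following properties.

(a) Its number of cells is bounded independently of $n$. It uses $2n^3$ evaluations of $\delta$ and polynomially many other operations.

(b) For every assistant $\pi$, whose randomness may be shared with that of $\pi_\delta$,
$$\Delta_\nu(\pi,\delta)\le\eta+C\big\{R_\nu(\pi)-R_\nu(\pi\vee\pi_\delta)\big\}^{1/2}+o(1),\tag{4.1}$$
uniformly in $\nu$. In particular, $\sup_\nu\Delta_\nu(\pi_\delta,\delta)\le\eta+o(1)$.

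(c) If $\tilde Y\sim\mathbb P[\Theta W\hat Z^\top]$ given $\mathcal G$, with $\hat Z$ and $W$ obtained from $\pi$, then
$$\sup_\Theta\mathrm{TV}\Big\{\mathcal L\big(X,B,\delta(B,Y,U)\big),\ \mathcal L\big(X,B^\circ,\delta(B^\circ,\tilde Y,U)\big)\Big\}\le\Delta_\nu(\pi,\delta)+o(1).$$

Part (c), applied with $\pi=\pi_\delta$, is a complete class theorem. Up to an error $\eta$, the procedure $\delta$ is a procedure in a plug-in experiment, with $B^\circ$ serving as an ancillary statistic. Inequality (4.1) says more: if $\delta$ uses information that a given assistant misses, then $\delta$ can be converted into a better estimator. This leads to our main result.

**Theorem 4.4 (Equivalence of inference and estimation).** Suppose Assumption 1 holds. Let $(\nu_n)$ be any sequence of laws on $\mathcal X^n$ and let $\pi\in\mathcal C$ be an assistant. The following are equivalent.

(a) $\pi$ is **optimal in** $\mathcal C$: every estimator $\tilde X\in\mathcal C$ satisfies $\limsup_n\{R_{\nu_n}(\pi)-R_{\nu_n}(\tilde X)\}\le0$.

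(b) $\pi$ is **sufficient for** $\mathcal C$: every procedure $\delta\in\mathcal C$ satisfies $\Delta_{\nu_n}(\pi,\delta)\to0$.

Without computational constraints, an optimal assistant always exists: round a near-optimal estimator. In polynomial time, AMP and belief propagation are widely conjectured to be optimal estimators for many priors. Wherever this conjecture holds for the loss $R$, their plug-in experiments are optimal for every row-wise testing, classification and interval problem. No separate hardness conjecture is needed for these problems.

One can also avoid specifying a prior.

**Corollary 4.5 (A universal assistant).** Suppose Assumption 1 holds, and let a sequence $a_n\to\infty$ be given, growing arbitrarily slowly. There is one assistant $\pi$, with running time $n^{O(a_n)}$, such that $\sup_\nu\Delta_\nu(\pi,\delta)\to0$ for every polynomial-time procedure $\delta$.

By Theorem 4.1, the resulting experiment is valid for every signal. Yet it reproduces any polynomial-time method designed for sparsity, community structure or another feature of $X$.

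### 4.3 The efficiency bound for a spike

Let $d=k=1$, $P_t=N(t\sqrt{\lambda/n},1)$ and $m=\lfloor n^{1/4}\rfloor$. Let $\nu_n$ be supported on $[-r,r]^n$, and allow $\theta$ to be any real number. Write $z=z_{1-\alpha/2}$.

**Theorem 4.6.** Let $\pi\in\mathcal C$ be optimal in $\mathcal C$. In (a) and (b), suppose that $\|\Pi X\|^2/n\to q>0$ in probability under $\nu_n$.

(a) The interval
$$\frac{\sqrt n\;Y\hat Z}{\sqrt\lambda\,\|\hat Z\|^2}\ \pm\ \frac{z\sqrt n}{\sqrt\lambda\,\|\hat Z\|},$$
taken to be $\mathbb R$ if $\hat Z=0$, covers $W\theta$ with probability at least $1-\alpha-o(1)$. This holds uniformly over $X\in[-r,r]^n$ and bounded $\theta$. Under $\nu_n$, its half-width converges in probability to $z/\sqrt{\lambda q}$.

(b) Let $\hat\theta(B,Y,U)$ be any estimator in $\mathcal C$, and let $W'$ be any sign determined by $(X,B,U)$. If $\liminf_n\Pr(|\hat\theta-W'\theta|\le\tau)\ge1-\alpha$ under $\nu_n$ for every $\theta$, then $\tau\ge z/\sqrt{\lambda q}$.

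(c) Let $\mathcal C$ be the class of all algorithms and $\nu_n=\nu_0^{\otimes n}$. For all $\lambda$ outside a countable set, $\|\Pi X\|^2/n\to q^*$ in probability, where $q^*$ is the unique maximizer over $q\ge0$ of
$$-\frac{\lambda q^2}4+\mathbb E\log\int\exp\Big(\sqrt{\lambda q}\,Gx+\lambda qxx_0-\frac{\lambda qx^2}2\Big)\nu_0(dx).$$
Here $G\sim N(0,1)$ and $x_0\sim\nu_0$ are independent.

The oracle information $\lambda\,\mathbb Ex_0^2$ is therefore replaced by $\lambda q^*$. Whenever AMP attains the overlap $q^*$ (see Montanari and Venkataramanan, 2021), the optimal interval can be computed in polynomial time.

## 5 Discussion

When a row carries bounded information, optimal inference consists of estimating the other rows, calibrating the estimate, and solving a parametric regression problem. Any improvement on this recipe yields a better estimator.

The results have limits. The rank and the number of target rows are fixed. The completeness theorems assume a common channel that is affine to first order, which excludes matrix completion from a bounded number of accurate observations per row. The number of cells of $\pi_\delta$ is exponential in a power of $1/\eta$, and the convergence rates are slow. The extraction and the universal assistant are therefore theoretical devices. Finally, we do not identify the best polynomial-time estimator. We show that doing so would settle all row-wise problems at once.

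# Supplementary Material

## A Technical preparations

### A.1 The channel

Let $f_t,\bar f_t,f_\pm$ denote densities with respect to a dominating measure. Put
$$Q=\frac{P_-+P_+}2,\qquad s=\frac{f_+-f_-}{f_++f_-},\qquad v=\mathbb E_Qs^2,\qquad\beta_t=\frac{2t-t_+-t_-}{t_+-t_-},$$
with $0/0=0$. Then $|s|\le1$, $\mathbb E_Qs=0$ and $d\bar P_t=(1+\beta_ts)\,dQ$. Since $v$ lies between $h^2(P_-,P_+)/2$ and $h^2(P_-,P_+)$, we have $v\asymp1/n$. Convexity of $h^2$ and Assumption 1(iii) give $h(P_t,P_-)\le Cn^{-1/2}$.

**Lemma A.1.** (a) The function $\psi=(t_++t_-)/2+(t_+-t_-)s/(2v)$ satisfies (3.1). (b) Example 2 satisfies Assumption 1(ii) and (iii).

*Proof.* (a) We have $\|s\sqrt{\bar f_t}\|_{L^2}\le\sqrt{2v}$, and hence $\|s\sqrt{f_t}\|_{L^2}\le\sqrt{2v}+\sqrt{\gamma_n/n}$. Thus $\mathbb E_{P_t}s^2\le C/n$. By Cauchy–Schwarz,
$$|\mathbb E_{P_t}s-\beta_tv|\le h(P_t,\bar P_t)\,\big\|s\big(\sqrt{f_t}+\sqrt{\bar f_t}\big)\big\|_{L^2}\le C\sqrt{\gamma_n}/n.$$
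Divide by $v$ and use $\gamma_n\le C/m$.

(b) Missingness multiplies $h^2$ by $p_n$, so it suffices to consider the fully observed shift family. Finite Fisher information gives $\sqrt{f_t}=\sqrt\varphi+\rho_nt\chi+o(\rho_n)$ in $L^2$, uniformly in $t$. Here $\chi=-\varphi'/(2\sqrt\varphi)$ is nonzero and vanishes off $\{\varphi>0\}$. Hence $h^2(P_-,P_+)\asymp\rho_n^2$.

Put $a=\sqrt{f_-}$, $b=\sqrt{f_+}$ and $u=(1+\beta_t)/2$. Then $\sqrt{f_t}=(1-u)a+ub+o(\rho_n)$ in $L^2$, and
$$0\le\sqrt{\bar f_t}-\{(1-u)a+ub\}\le\frac{u(1-u)(a-b)^2}{(1-u)a+ub}\le|a-b|\,\zeta,\qquad\zeta=\frac{|a-b|}{a+b}.$$
The function $\zeta$ is bounded by one and tends to zero in $\varphi$-probability, while $(a-b)/\rho_n\to(t_--t_+)\chi$ in $L^2$. So the right side is $o(\rho_n)$ in $L^2$. ∎

### A.2 Hold-out and calibration

**Lemma A.2.** $\mathrm{TV}\{\mathcal L(B),\mathcal L(B^\circ)\}^2\le C(m^2/n+m\gamma_n)$.

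*Proof.* The entries of $B^\circ$ are independent, with densities $f'=(1-\epsilon)f_t+\epsilon f_-$. Pointwise,
$$\big(\sqrt{f_t}-\sqrt{f'}\big)^2\le\frac{\epsilon^2(f_t-f_-)^2}{f_t+\epsilon f_-}.$$
By Assumption 1(i) and compactness, there is $\kappa\in(0,1]$ with $\bar f_t\ge\kappa f_-$ for every inner product $t$.

Where $f_t\ge\kappa f_-/4$, the right side is at most $C\epsilon^2(\sqrt{f_t}-\sqrt{f_-})^2$. Elsewhere it is at most $\epsilon f_-\le(4\epsilon/\kappa)(\sqrt{\bar f_t}-\sqrt{f_t})^2$. Each entry thus contributes at most $C(\epsilon^2+\epsilon\gamma_n)/n$ to $h^2$. Sum over the entries. ∎

**Lemma A.3.** Suppose only that the entries of $B$ are independent, that (3.1) holds for each entry with $t=x_j^\top x_l$, that $T$ contains all inner products, and that the replacements in step 1 are independent of $B$. Then
$$\mathbb E\min_{W\in\mathbb O(d)}\|\hat Z-\Pi XW\|^2\le CnKm^{-1/4}.$$

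*Proof.* Let $\omega_{jl}$ be the hold-out indicators and $\mu_{jl}=\mathbb E\psi(B_{jl})$, with $\mu_{jj}=0$. Write $H-XX^\top=H^{(1)}+H^{(2)}+H^{(3)}$, where
$$H^{(1)}_{jl}=\omega_{jl}\{\psi(B_{jl})-\mu_{jl}\}/\epsilon,\qquad H^{(2)}_{jl}=(\omega_{jl}/\epsilon-1)\mu_{jl},\qquad H^{(3)}=\mu-XX^\top.$$
We bound the sum of each matrix over $S\times S'$, for cells $S$ and $S'$.

Given $\omega$, $B^\circ$ and $\pi$, the held-out entries are independent with their original laws. The conditional second moment of $1_S^\top H^{(1)}1_{S'}$ is therefore at most $Cn\epsilon^{-2}\sum_{j<l}\omega_{jl}$. This bound has expectation at most $Cn^4/m$.

For fixed sets $S,S'$, the variable $1_S^\top H^{(2)}1_{S'}$ is a sum of independent centered terms bounded by $C/\epsilon$, with total variance at most $Cn^2/\epsilon$. Bernstein's inequality and a union bound over all $4^n$ pairs of sets give
$$\mathbb E\max_{S,S'}|1_S^\top H^{(2)}1_{S'}|\le C\big(\sqrt{n^3/\epsilon}+n/\epsilon\big)\le Cn^2m^{-1/2}.$$
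Finally, $|1_S^\top H^{(3)}1_{S'}|\le Cn^2m^{-1/2}$ by (3.1).

The entrywise $\ell_1$ norm of $\Pi(H-XX^\top)\Pi$ equals $\sum_{S,S'}|1_S^\top(H-XX^\top)1_{S'}|$. Its expectation is thus at most $CK^2n^2m^{-1/2}$. The matrix $M=\Pi XX^\top\Pi$ has entries in $T$, so after clipping
$$\mathbb E\|\hat M-M\|^2\le CK^2n^2m^{-1/2}.$$

Let $Z$ be the embedding before its rows are projected, and put $M'=ZZ^\top$. Since $M$ is positive semidefinite of rank at most $d$, we have $\|M'-M\|\le2\|\hat M-M\|$. With $\|\cdot\|_*$ the nuclear norm,
$$\min_W\|Z-\Pi XW\|^2=\operatorname{tr}M'+\operatorname{tr}M-2\|M'^{1/2}M^{1/2}\|_*\le\|M'^{1/2}-M^{1/2}\|^2\le\|M'-M\|_*.$$
The last step is the Powers–Størmer inequality. The right side is at most $\sqrt{2d}\,\|M'-M\|$. Projecting the rows onto the ball of radius $r$ cannot increase their distance to the rows of $\Pi XW$. ∎

### A.3 Product measures

Let $I=\{1,\dots,k\}\times\{1,\dots,n\}$ and $N=kn$. For $\boldsymbol\beta\in\mathbb R^I$ put
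$$F_{\boldsymbol\beta}(y)=\prod_{\iota\in I}\{1+\beta_\iota s(y_\iota)\}.$$
For $\mathbf t\in T^I$, let $\boldsymbol\beta(\mathbf t)$ be the array of values $\beta_{t_\iota}$. Assumption 1(iii) gives
$$\mathrm{TV}\big\{\mathbb P[\mathbf t],\,F_{\boldsymbol\beta(\mathbf t)}Q^I\big\}\le\sqrt{k\gamma_n}.\tag{A.1}$$
Let $J$ be a uniformly random subset of $I$, and let $y\sim Q^I$ be independent of $J$. Define
$$\xi_\iota(y)=v^{-1/2}s(y_\iota)\mathbf 1\{\iota\in J\},\qquad\Lambda=\prod_{\iota\notin J}\{1+2\beta_\iota s(y_\iota)\}.$$

**Lemma A.4.** For $\boldsymbol\beta\in[-1,1]^I$ and $D\in\mathbb R^I$,
$$\frac d{du}F_{\boldsymbol\beta+uD}\Big|_{u=0}=2\sqrt v\;\mathbb E_J\big[\Lambda\langle\xi,D\rangle\big],\qquad\mathbb E\Lambda^2\le C.\tag{A.2}$$
Consequently, $\mathrm{TV}(\mathbb P[\mathbf t],\mathbb P[\mathbf t'])\le C(n^{-1/2}\|\mathbf t-\mathbf t'\|+\sqrt{\gamma_n})$.

*Proof.* Write each factor as
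$$1+(\beta_\iota+uD_\iota)s=\tfrac12(1+2\beta_\iota s)+\tfrac12(1+2uD_\iota s).$$
Expanding the product gives $F_{\boldsymbol\beta+uD}=\mathbb E_J\big[\Lambda\prod_{\iota\in J}\{1+2uD_\iota s(y_\iota)\}\big]$. Differentiate at $u=0$. Also,
$$\mathbb E\Lambda^2=\prod_\iota(1+2v\beta_\iota^2)\le e^{2vN}\le C.$$
Since $\mathbb E\langle\xi,D\rangle^2\le\|D\|^2$, the derivative has $L^1(Q^I)$ norm at most $C\sqrt v\|D\|$. Integrate along a segment and use (A.1). ∎

**Lemma A.5.** For any fixed partition, if $Y\sim\mathbb P[\mathbf t]$ with $\mathbf t\in T^I$, then
$$\mathrm{TV}\{\mathcal L(Y^*),\mathbb P[\mathbf t\Pi]\}\le C(n^{-1/2}+\sqrt{\gamma_n}).$$

*Proof.* The rows are independent, so we may take $k=1$. By (A.1), it suffices to compare $\mathbb E_\sigma F_{\boldsymbol\beta\circ\sigma}$ with $F_{\bar{\boldsymbol\beta}}$. Here $\sigma$ is a uniform cell-preserving permutation and $\bar{\boldsymbol\beta}=\boldsymbol\beta\Pi$.

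Uniformly over $\boldsymbol\beta',\boldsymbol\beta''\in[-1,1]^n$,
$$\langle F_{\boldsymbol\beta'},F_{\boldsymbol\beta''}\rangle_{L^2(Q^n)}=\prod_j(1+v\beta'_j\beta''_j)=e^{v\langle\boldsymbol\beta',\boldsymbol\beta''\rangle}+O(1/n).$$
Put $D=\boldsymbol\beta-\bar{\boldsymbol\beta}$ and $V=v\langle D,D\circ\sigma\rangle$. Expanding the square gives
$$\big\|\mathbb E_\sigma F_{\boldsymbol\beta\circ\sigma}-F_{\bar{\boldsymbol\beta}}\big\|_{L^2(Q^n)}^2=e^{v\|\bar{\boldsymbol\beta}\|^2}(\mathbb Ee^V-1)+O(1/n).$$
We have $|V|\le nv\le C$ and $\mathbb EV=0$. The variance formula for permutation statistics gives
$$\mathbb EV^2=v^2\sum_{S:|S|\ge2}\frac{\|D_S\|^4}{|S|-1}\le2nv^2,$$
because $\|D_S\|^2\le|S|$. Hence $\mathbb Ee^V-1\le C\,\mathbb EV^2\le C/n$. ∎

### A.4 The influence matrix of a procedure

Fix $B$ and abbreviate $\delta(y)=\delta(B,y,U)$. Let $y'$ agree with $y$ outside $J$ and be redrawn from $Q$ on $J$. Using the same seed $U$ in both calls, define the $N\times N$ matrix
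$$\Gamma=\mathbb E\big[\mathbf 1\{\delta(y)=\delta(y')\}\,\xi(y)\xi(y')^\top\big].\tag{A.3}$$
Let $\mathcal K_U(\mathbf t)$ be the law of $\delta(y)$ given $U$, when $y\sim\mathbb P[\mathbf t]$.

**Lemma A.6.** The matrix $\Gamma$ is positive semidefinite with $\operatorname{tr}\Gamma\le1$. For $\mathbf t,\mathbf t'\in T^I$ and $D=\boldsymbol\beta(\mathbf t)-\boldsymbol\beta(\mathbf t')$,
$$\mathbb E_U\mathrm{TV}\{\mathcal K_U(\mathbf t),\mathcal K_U(\mathbf t')\}\le C\big(L\,D^\top\Gamma D/n\big)^{1/2}+C\sqrt{\gamma_n}.$$

*Proof.* For each action $a$, let
$$\mathbf u_a=\mathbb E\big[\mathbf 1\{\delta(y)=a\}\,\xi(y)\mid U,J,y_{J^c}\big].$$
Under this conditioning, $y$ and $y'$ are independent and identically distributed. Thus $\Gamma=\sum_a\mathbb E\,\mathbf u_a\mathbf u_a^\top$. The variables $(\xi_\iota)_{\iota\in J}$ are conditionally orthonormal, so Bessel's inequality gives $\mathbb E\|\mathbf u_a\|^2\le\Pr(\delta(y)=a)$. Summing over $a$ proves the trace bound.

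Let $G_a(\boldsymbol\beta)=\mathbb E[\mathbf 1\{\delta(y)=a\}F_{\boldsymbol\beta}\mid U]$. Since $\Lambda$ depends only on $(J,y_{J^c})$, formula (A.2) yields
$$\partial_DG_a=2\sqrt v\,\mathbb E[\Lambda\langle\mathbf u_a,D\rangle\mid U].$$
Two applications of Cauchy–Schwarz give, for every $\boldsymbol\beta\in[-1,1]^I$,
$$\mathbb E_U\sum_a|\partial_DG_a|\le C\sqrt v\sum_a\big(\mathbb E\langle\mathbf u_a,D\rangle^2\big)^{1/2}\le C\big(vL\,D^\top\Gamma D\big)^{1/2}.$$
Integrate along the segment from $\boldsymbol\beta(\mathbf t')$ to $\boldsymbol\beta(\mathbf t)$ and use (A.1). ∎

### A.5 Estimators and assistants

**Lemma A.7.** (a) Given an estimator $\tilde X$ and $\eta\in(0,1)$, rounding gives an assistant with at most $(C/\eta)^d$ cells and $R_\nu(\pi)\le R_\nu(\tilde X)+C\eta$.

(b) The calibrated embedding of any assistant satisfies $R_\nu(\hat Z)\le R_\nu(\pi)+o(1)$, uniformly in $\nu$.

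*Proof.* (a) Project the rows of $\tilde X$ onto the ball of radius $r$, which does not increase the loss. Cut the ball into pieces of diameter at most $\eta$, and group the rows accordingly. Then $\tilde X$ is within $\eta\sqrt n$ of a cell-constant matrix. For every $W$,
$$\|X-\Pi X\|=\|XW-\Pi XW\|\le\|XW-\tilde X\|+\eta\sqrt n.$$
All rows are bounded, and the claim follows.

(b) Use the triangle inequality and Lemma A.3. By Lemma A.2, running $\pi$ on $B^\circ$ instead of $B$ changes its bounded loss by $o(1)$ in expectation. ∎

## B Proofs of the Main Results

### B.1 Proof of Theorem 4.1

Part (a) is Lemma A.2. Let $W$ be a measurable minimizer in Lemma A.3, which gives the first bound in (b).

Given $\mathcal G$, we have $Y\sim\mathbb P[\Theta X^\top]$. By Lemma A.5, the law of $Y^*$ is within $Cm^{-1/2}$ of $\mathbb P[\Theta X^\top\Pi]$. Moreover,
$$\|\Theta X^\top\Pi-\Theta W\hat Z^\top\|\le r\sqrt k\,\|\Pi XW-\hat Z\|,$$
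and clipping does not increase this distance. Lemma A.4 and Jensen's inequality complete the proof. ∎

### B.2 Proof of Theorem 4.2

Here $\psi$ is unbiased and has second moment at most $C/\rho_n\le Cn$. So Lemma A.3 applies; take $W$ from it.

At $\vartheta=W^\top\theta$, the vectors $a_j$ are bounded, $\mathcal G$-measurable and constant on cells. With $\varepsilon_j=Y_j-\rho_n\theta^\top x_j$, we therefore have
$$g(W^\top\theta)=\sum_j\varepsilon_ja_j+\rho_n\sum_ja_j\big[(\Pi XW-\hat Z)W^\top\theta\big]_j.$$
The second term has norm at most
$$C\rho_n\sqrt n\,\|\Pi XW-\hat Z\|=O_P\big(n\rho_nK^{1/2}m^{-1/8}\big)=o_P(\sqrt{n\rho_n}).$$

Given $\mathcal G$, the first term is a sum of independent centered vectors with covariance $\Omega=\sum_j\operatorname{var}(Y_j)a_ja_j^\top$. On $E$, the eigenvalues of $\Omega$ are of order $n\rho_n$. Lyapunov's condition holds because $\sum_j\mathbb E\varepsilon_j^4=o(n^2\rho_n^2)$.

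The same moment bound, Chebyshev's inequality and $\rho_n\to0$ give $\sum_jY_j^2a_ja_j^\top=\Omega+o_P(n\rho_n)$. Slutsky's lemma yields the $\chi^2_d$ limit. All bounds are uniform in $X$ and $\theta$. ∎

### B.3 Proof of Theorem 4.3

*Construction.* Given $B$, average $n^3$ independent copies of the random matrix inside (A.3), and symmetrize to obtain $\hat\Gamma$. Since $\mathbb E\|\xi(y)\|^2\|\xi(y')\|^2=\mathbb E|J|^2\le N^2$, the error $\zeta=\|\hat\Gamma-\Gamma\|$ satisfies $\mathbb E\zeta^2\le k^2/n$ for every $B$.

Fix an integer $b$, and let $e_1,\dots,e_b\in\mathbb R^I$ be orthonormal eigenvectors for the $b$ largest eigenvalues of $\hat\Gamma$. Form $\bar e_i$ from $\sqrt n\,e_i$ as follows. Replace coordinates exceeding $b$ in absolute value by zero, and round the others to multiples of $1/b$.

View each $\bar e_i$ as a $k\times n$ array. Put two columns in the same cell of $\pi_\delta$ when they agree in all $b$ arrays. There are at most $(2b^2+1)^{kb}$ cells, which proves (a).

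*Directions that sum to zero on cells.* Let $D\in[-2,2]^I$, and suppose each row of $D$ sums to zero on each cell of $\pi_\delta$. Then $\langle\bar e_i,D\rangle=0$. Also,
$$\|\sqrt n\,e_i-\bar e_i\|_1\le N/b+n/b\le2N/b.$$
Hence $\sum_{i\le b}\langle e_i,D\rangle^2\le16kN/b$.

By Lemma A.6 and Weyl's inequality, the largest eigenvalue of $\hat\Gamma$ is at most $1+\zeta$. Its $(b+1)$st largest eigenvalue is at most $1/b+\zeta$. Therefore
$$D^\top\Gamma D\le\sum_{i\le b}\langle e_i,D\rangle^2+(1/b+3\zeta)\|D\|^2\le Cn(1/b+\zeta).\tag{B.1}$$

*Proof of (b).* Condition on $X$, $B$, $\pi$ and $\pi_\delta$. Put $\mathbf t=\Theta X^\top$, and let $\Pi'$ be the projection for $\pi\vee\pi_\delta$. We change the law of the input to $\delta$ in three steps:
$$\mathbb P[\mathbf t]\ \longrightarrow\ \mathbb P[\mathbf t\Pi']\ \longrightarrow\ \mathbb P[\mathbf t\Pi]\ \longrightarrow\ \mathcal L(Y^*).$$

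In the first step, $D=\boldsymbol\beta(\mathbf t)(I_n-\Pi')$ sums to zero on the cells of $\pi_\delta$. By Lemma A.6 and (B.1), the joint law of $U$ and the output changes by at most $C\{L(1/b+\zeta)\}^{1/2}+o(1)$.

By Lemma A.4, the second step costs at most $Cn^{-1/2}\|(\Pi'-\Pi)X\|+o(1)$. By Lemma A.5, the third costs $o(1)$.

Choose $b=\lceil CL/\eta^2\rceil$ with $C$ large, and take expectations. Since $\Pi'$ refines $\Pi$,
$$n^{-1}\mathbb E\|(\Pi'-\Pi)X\|^2=R_\nu(\pi)-R_\nu(\pi\vee\pi_\delta).$$
This proves (4.1).

*Proof of (c).* Replacing $Y$ by $Y^*$ costs $\Delta_\nu(\pi,\delta)$. The triple $(X,B,\delta(B,Y^*,U))$ is obtained from $(X,B)$ by a Markov kernel. So Theorem 4.1(a) lets us replace $B$ by $B^\circ$ at cost $o(1)$. Theorem 4.1(b) then replaces $Y^*$ by $\tilde Y$ at cost $o(1)$. ∎

### B.4 Proof of Theorem 4.4

We omit the subscript $\nu_n$.

*(a) implies (b).* Let $\delta\in\mathcal C$ and $\eta>0$. By Theorem 4.3(a), $\pi\vee\pi_\delta$ is an assistant in $\mathcal C$. Its calibrated embedding $\hat Z'$ is therefore an estimator in $\mathcal C$. Optimality and Lemma A.7(b) give
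$$R(\pi)\le R(\hat Z')+o(1)\le R(\pi\vee\pi_\delta)+o(1).$$
By (4.1), $\limsup\Delta(\pi,\delta)\le\eta$. Since $\eta$ is arbitrary, (b) follows.

*(b) implies (a).* Let $\tilde X\in\mathcal C$, and let $\pi'$ be its rounding at precision $\eta$, computed from $B$ and a seed $U$. Label its boundedly many cells. Fix one labelled cell $S$ and a value $\theta\in\mathcal X$ for the first target row. Put
$$G(y)=n^{-1}\sum_{j\in S}\psi(y_{1j}).$$
Condition on $(X,B,\pi,U)$. By (3.1),
$$\mathbb EG(Y)=n^{-1}1_S^\top X\theta+o(1),\qquad\mathbb EG(Y^*)=n^{-1}1_S^\top\Pi X\theta+o(1).$$
Both variables have conditional second moment at most $C$. For $G(Y^*)$, this follows by conditioning also on the permutation.

Let $\delta$ be $G$ clipped to $[-b,b]$ and rounded to multiples of $1/b$. This is a procedure in $\mathcal C$. Clipping and rounding change each conditional mean by at most $C/b$. Hence
$$\mathbb E\big|n^{-1}1_S^\top(X-\Pi X)\theta\big|\le2b\,\Delta(\pi,\delta)+C/b+o(1).$$
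Let $n\to\infty$ and then $b\to\infty$. As $\mathcal X$ spans $\mathbb R^d$, we obtain $\mathbb E\|n^{-1}1_S^\top(X-\Pi X)\|\to0$.

Let $\Pi'$ be the projection for $\pi'$. The rows of $X-\Pi X$ have norm at most $2r$, so
$$n^{-1}\mathbb E\|\Pi'(X-\Pi X)\|^2\le2r\sum_S\mathbb E\|n^{-1}1_S^\top(X-\Pi X)\|\to0.$$
It follows that
$$\mathbb E\|\Pi'X\|^2\le\mathbb E\|\Pi'\Pi X\|^2+o(n)\le\mathbb E\|\Pi X\|^2+o(n).$$
Thus $R(\pi)\le R(\pi')+o(1)\le R(\tilde X)+C\eta+o(1)$ by Lemma A.7(a). Let $\eta\to0$. ∎

### B.5 Proof of Corollary 4.5

We may assume $a_n\le n$. Enumerate all triples consisting of a program and two positive integers $K'$ and $a$. A triple defines a partition: run the program on $B$ for $n^a$ steps, and use its output if it labels the rows by $\{1,\dots,K'\}$. Otherwise use the one-cell partition.

Let $i_n\le a_n$ be the largest index such that the first $i_n$ triples all have $a\le a_n$ and the product of their values $K'$ is at most $m^{1/5}$. Then $i_n\to\infty$. Let $\pi$ be the common refinement of these $i_n$ partitions. It is an assistant with running time $n^{O(a_n)}$.

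For each polynomial-time $\delta$ and each $\eta$, the assistant $\pi_\delta$ occurs in the list. For large $n$ we therefore have $\pi\vee\pi_\delta=\pi$, and (4.1) gives $\sup_\nu\Delta_\nu(\pi,\delta)\le\eta+o(1)$. ∎

### B.6 Proof of Theorem 4.6

Expanding the Gaussian likelihood ratio to second order shows that $\gamma_n=O(1/n)$ on every fixed interval $T$. So Assumption 1 holds for $\mathcal X=[-R,R]$, with the same $m$, for every $R\ge r$. Optimality of $\pi$ does not depend on $R$.

*Part (a).* Given $\mathcal G$, the center of the interval is Gaussian, with standard deviation $\sqrt{n/\lambda}/\|\hat Z\|$. Since $\hat Z$ is constant on cells, its standardized bias for $W\theta$ has absolute value
$$\sqrt{\lambda/n}\;|\theta|\;\frac{|\langle\Pi X-W\hat Z,\hat Z\rangle|}{\|\hat Z\|}\le\sqrt{\lambda/n}\;|\theta|\;\|\Pi XW-\hat Z\|=o_P(1).$$
This proves the coverage claim. Theorem 4.1 gives $\|\hat Z\|^2/n\to q$ under $\nu_n$.

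*Part (b).* Clip $\hat\theta$ to $[-R,R]$ and round it with error at most $\eta$. The resulting procedure is within $\tau+\eta$ of $W'\theta$ with probability at least $1-\alpha-o(1)$, for each $|\theta|\le R$. By Theorem 4.4 and Lemma A.5, this remains true when $Y$ is replaced by a draw from $\mathbb P[\theta X^\top\Pi]$.

Condition on $(X,B,\pi,U)$. The sign $W'$ is now known, and the data reduce by sufficiency to $G\sim N(\theta,1/\mathcal I)$, where $\mathcal I=\lambda\|\Pi X\|^2/n$. For any, possibly randomized, estimator $e(G)$,
$$\frac1{2R}\int_{-R}^R\Pr\nolimits_\theta\{|e(G)-\theta|\le\tau+\eta\}\,d\theta\le2\Phi\big((\tau+\eta)\sqrt{\mathcal I}\big)-1+\frac C{R\sqrt{\mathcal I}}.$$
To see this, integrate first in $\theta$ on the event $|G|\le R$, using that a centered interval has the largest Gaussian mass. The last term bounds the averaged probability of $|G|>R$.

Since $\mathcal I\to\lambda q$ in probability, Fatou's lemma gives
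$$1-\alpha\le2\Phi\big((\tau+\eta)\sqrt{\lambda q}\big)-1+C/(R\sqrt{\lambda q}).$$
Let $R\to\infty$ and $\eta\to0$.

*Part (c).* We use Theorems 1 and 2 of Lelarge and Miolane (2019), in the numbering of the arXiv version. For $\nu_0$ of bounded support and $\lambda$ outside a countable set, they state that the maximizer $q^*$ is unique and that a posterior draw $x$ given $B$ satisfies $(\langle x,X\rangle/n)^2\to(q^*)^2$ in $L^2$. The same then holds for two independent posterior draws $x,x'$, since $(x,x')$ and $(x,X)$ have the same law.

*Upper bound.* Let $u$ be a unit vector computed from $B$ and independent randomness. Let $p$ be the posterior mass of $S=\{x:\langle u,x\rangle>\sqrt{n(q^*+\eta)}\}$. Taking expectations given $B$ and $u$,
$$p^2n(q^*+\eta)\le\|\mathbb E[x1_S(x)]\|^2=\mathbb E[\langle x,x'\rangle1_S(x)1_S(x')]\le p^2nq^*+\mathbb E\big||\langle x,x'\rangle|-nq^*\big|.$$
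So $p\to0$ in probability. The same argument applies to $-u$, and therefore $\langle u,X\rangle^2/n\le q^*+o_P(1)$.

Take $u=\hat Z/\|\hat Z\|$, or any fixed unit vector if $\hat Z=0$. By Theorem 4.1, both $|\langle\hat Z,X\rangle|$ and $\|\hat Z\|^2$ equal $\|\Pi X\|^2+o_P(n)$. It follows that $\|\Pi X\|^2/n\le q^*+o_P(1)$. By Theorem 4.1(a), this also holds when $\pi$ is run on $B$.

*Lower bound.* Draw $b$ independent posterior samples $x^{(1)},\dots,x^{(b)}$. Let $\pi'$ group the rows by their values in these samples, rounded to multiples of $1/b$. Put
$$\bar x=b^{-1}\sum_i\operatorname{sign}\langle x^{(i)},X\rangle\,x^{(i)}.$$
Then $\langle\bar x,X\rangle/n\to q^*$ in probability, and $\|\bar x\|^2/n\le q^*+r^2/b+o_P(1)$. The vector $\bar x$ is entrywise within $1/b$ of a cell-constant vector. Hence
$$R(\pi')\le\mathbb E\|X\|^2/n-q^*+C/b+o(1).$$
By optimality and Lemma A.7(b), $R(\pi)\le R(\pi')+o(1)$. Letting $b\to\infty$ gives $\liminf\mathbb E\|\Pi X\|^2/n\ge q^*$. Since $\|\Pi X\|^2/n$ is bounded, this and the upper bound prove convergence in probability. ∎
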